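\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{The Frame Measure as a Sharp Threshold\\ for Erasures and Superframes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill\mbox{$\Box$}\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
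\newtheorem{Example}[Theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
How much of the redundancy of an infinite frame can actually be used? For frames generated by a lattice, we show that the frame measure of Balan and Landau gives the exact answer. If each element of a frame of measure $s$ is kept independently with probability $\rho$, the survivors are almost surely complete when $\rho\geq s$ and almost surely minimal when $\rho<s$. No smoothness or decay is assumed. The theorem holds on every left-orderable amenable group, and it has a continuous form: for every nonzero window in $L^2(\R^d)$, the Gabor system over a Poisson process is almost surely complete if and only if the intensity is at least one. We also prove a converse to the density theorem for superframes. Any lattice Gabor frames whose measures have sum $s<1$ become a superframe after a change of signs, with a loss of at most $(1-\sqrt s)^2$ in the lower frame bound. With random phases their direct sum is complete exactly when $s\leq1$.
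\end{abstract}

\section{Introduction}\label{s:intro}

A sequence $\{f_i\}_{i\in I}$ in a separable Hilbert space $H$ is a {\em frame} if, for some $A,B>0$,
\[
A\norm{h}^2\leq\sum_{i\in I}|\ip{h}{f_i}|^2\leq B\norm{h}^2\qquad(h\in H).
\]
A frame usually has more vectors than it needs. The surplus can make up for coefficients lost in transmission, or it can let several signals share one sequence of coefficients. In finite dimensions one number governs both uses. A family of $M$ vectors in general position in $\C^N$ has redundancy $M/N$; any $N$ of them span, and the coefficient space has room for $M-N$ further dimensions.

Balan and Landau \cite{BL} proposed an infinite dimensional substitute for $N/M$. Their {\em frame measure function} records the limiting averages of $\ip{f_i}{\tilde f_i}$, where $\{\tilde f_i\}$ is the canonical dual frame, and they defined redundancy as its reciprocal. For Gabor frames the redundancy is the density of the time-frequency shifts \cite{BCHL,BL}. They showed that the measure is additive on superframes of non-expansive frames, so that lattice Gabor frames can form a superframe only if their measures have sum at most one. They also asked whether a frame contains subframes of redundancy close to one. This was proved for localized frames in \cite{BCL}, and for all Gabor frames, among others, by Bownik and van Velthoven \cite{BV}.

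These results give necessary conditions, or they show that some carefully chosen subset is good. They do not say whether a frame survives the loss of a typical set of coefficients, or whether given frames of small total measure can be combined. For completeness, density by itself says very little. Dense subsets of a Gabor frame can be incomplete, and subsets of arbitrarily small density can be complete \cite{Wang}.

We show that for frames with a group structure the measure answers both questions. In the Gabor setting our results are the following.

\begin{itemize}
\item {\it Erasures.} Take a Gabor frame with any window, on any lattice, of redundancy $R$. Erase each element independently with probability $q$. The survivors are almost surely complete if $q\leq1-1/R$, and almost surely incomplete otherwise (Theorem \ref{t:gaborerase}).
\item {\it Random shifts.} For every nonzero $g\in L^2(\R^d)$, the Gabor system over a Poisson process of intensity $\rho$ is almost surely complete if $\rho\geq1$. It is almost surely minimal and incomplete if $\rho<1$ (Theorem \ref{t:gaborpoisson}).
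\item {\it Superframes.} Lattice Gabor frames whose measures have sum $s<1$ can always be made into a superframe by changing signs. With independent random phases, their direct sum is almost surely complete if and only if $s\leq1$ (Theorem \ref{t:gaborsuper}).
\item {\it Stability.} At the critical erasure rate, the survivors become a frame after adding a set of arbitrarily small density. They become a Riesz sequence after removing such a set (Theorem \ref{t:sandwich}).
\end{itemize}

All the completeness statements come from one result, Theorem \ref{t:main}. It says that a random part of an orbit spans a subspace whose von Neumann dimension is as large as counting permits. It applies to projective representations of $\R^n$ and of left-orderable amenable groups. Independence of the points can be weakened to triviality of the tail, together with an absolute continuity condition on $\R^n$.

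The earlier results of this kind that we know use analytic functions or a random set adapted to the system. Chistyakov, Lyubarskii and Pastur \cite{CLP} studied random Gaussian systems by means of entire functions. Pastur and Pushnitski \cite{PP} treat Bernoulli sets of integer frequencies on an arc with the Beurling--Malliavin theorem, and the corresponding erasure channel is studied in \cite{TVCS}. The determinantal process built from a reproducing kernel is complete for that kernel, by work of Lyons \cite{Lyons}, Ghosh \cite{Ghosh}, and Bufetov, Qiu and Shamov \cite{BQS}. For exponentials, Bertolini, Florit-Simon, Liehr and Taylor \cite{BFLT} recently found deterministic sets that are complete on every spectrum of smaller measure. In our theorem the random set is unrelated to the window, the short-time Fourier transform need have no analytic structure, and the critical density is included. Sharp sufficient conditions for superframes were known for special windows, notably the Hermite functions \cite{GL}; here the windows are arbitrary and only signs are chosen.

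In place of analyticity we use an ordering of the group. We ask whether a vector is independent of all the earlier vectors, modulo the random span. A dimension count shows that this has positive probability if the span is not everything. The zero-one law raises the probability almost to one once the nearby random points are removed, and restoring those points costs one dimension each. Orderings and F\o lner sets are familiar from the study of finite linear independence on lattices \cite{Linnell,Elek,EV}. The final step, from a zero-one law to the exact threshold, is modelled on the use of the area theorem for erasure codes \cite{AKB,KKM}, and we carry it out with Kieffer's random ordering \cite{Kieffer}. The stable results also use the interlacing families of Marcus, Spielman and Srivastava \cite{MSS} and restricted invertibility \cite{SS}.

Section \ref{s:prelim} fixes notation. Section \ref{s:span} defines the measure of a random span and bounds it from both sides. Section \ref{s:main} proves the completeness theorem, and Section \ref{s:stable} proves the two stable results. Section \ref{s:gabor} treats Gabor systems and shows why the hypotheses are needed. Section \ref{s:red} returns to the meaning of redundancy. The appendices collect background on tails and the two matrix theorems that we quote.

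\section{Notation and Preliminaries}\label{s:prelim}

\subsection{Basic notation}

We write $\#F$ for cardinality and $\T$ for the unit circle. The symbol $\spn$ always means the {\em algebraic} span. For a closed subspace $W$, $P_W$ is the orthogonal projection and $\rank W$ is the ordinary dimension. A system is {\em minimal} if none of its vectors lies in the closed span of the others. In $\Z^n$ we put $I_N=\{-N,\dots,N\}^n$, and the {\em density} of a set $Y$ is $\lim_N\#(Y\cap I_N)/\#I_N$.

Throughout, $G$ is a group of one of two types:
\begin{itemize}
\item[(D)] a countably infinite amenable group with a total order that is invariant under left multiplication, for example $\Z^n$ with the lexicographic order;
\item[(C)] the group $\R^n$.
\end{itemize}
We write $G$ multiplicatively, with identity $o$. Counting measure in case (D) and Lebesgue measure in case (C) are denoted by $|\cdot|$ and $dx$. By amenability, for each compact $K\ni o$ there are compact sets $F$ of positive measure with $|FK|/|F|$ arbitrarily close to one.

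\subsection{Orbits and their measure}

A {\em projective representation} is a strongly continuous map $\pi$ from $G$ to the unitary operators on a separable Hilbert space $H\neq\{0\}$, such that $\pi(x)\pi(y)=\sigma(x,y)\pi(xy)$ with $\sigma(x,y)\in\T$.

\begin{Definition}
A {\em reference sequence} for $\pi$ is a finite or countable family $\{e_j\}$ in $H$ such that
\begin{equation}\label{e:ref}
\sum_j\int_G|\ip{f}{\pi(x)e_j}|^2\,dx=\norm{f}^2\qquad(f\in H).
\end{equation}
If one exists, the {\em measure} of $\pi$ is $s=\sum_j\norm{e_j}^2\in(0,\infty]$.
\end{Definition}

The number $s$ is the von Neumann dimension of $H$. It does not depend on the reference sequence: for a second one $\{e_l'\}$, both sums equal $\sum_{j,l}\int|\ip{e_j}{\pi(x)e'_l}|^2dx$. Summing (\ref{e:ref}) over an orthonormal basis of a closed subspace $W$ gives
\begin{equation}\label{e:trace}
\rank W=\sum_j\int_G\norm{P_W\pi(x)e_j}^2\,dx.
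\end{equation}

Suppose that $G$ is discrete and that the orbit $f_x=\pi(x)g$ is a frame. Its frame operator $S$ commutes with $\pi$, so the single vector $S^{-1/2}g$ is a reference sequence. Hence $\ip{f_x}{\tilde f_x}=s$ for every $x$, and the frame measure function of \cite{BL} is the constant $s$.

\subsection{Random index sets}

Let $\Lambda$ be a random locally finite subset of $G$. It is {\em stationary} if $y\Lambda$ has the law of $\Lambda$ for all $y\in G$. Then $\E\,\#(\Lambda\cap X)=\rho|X|$, and we always assume that the {\em intensity} $\rho$ is positive and finite. A {\em tail event} is one that is determined by $\Lambda\setminus B$ for every compact $B$. The tail is {\em trivial} if all such events have probability $0$ or $1$.

\begin{Definition}
A stationary set $\Lambda$ is {\em admissible} if its tail is trivial and, in case (C), it is {\em diffuse}. This means that for every cube $B$ the conditional law of $\Lambda\cap B$, given $\Lambda\setminus B$, is absolutely continuous with respect to the law of a Poisson process in $B$.
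\end{Definition}

The main examples are Poisson processes in case (C) and {\em Bernoulli sets} in case (D). A Bernoulli set contains each point independently with probability $\rho\leq1$. Stationary determinantal processes with Hermitian kernels, such as the Ginibre process, are also admissible \cite{Lyons,BQS}.

\section{The measure of a random span}\label{s:span}

In this section we define the random systems and attach a number to their closed span. We then prove an upper bound for this number that always holds, and a lower bound that holds under an independence condition.

\subsection{The random systems}\label{s:systems}

Let $\pi_1,\dots,\pi_m$ be projective representations of $G$ on $H_1,\dots,H_m$, with measures $s_1,\dots,s_m$. Their multipliers may differ. In case (C) we take $m=1$. Let $g_k\in H_k$ be any vector whose orbit is complete in $H_k$. Put
\[
H=\bigoplus_kH_k,\qquad\pi=\bigoplus_k\pi_k,\qquad s=\sum_ks_k,\qquad g_{x,k}=\pi_k(x)g_k\in H.
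\]
Let $\{e_j\}$ be the union of reference sequences for the $\pi_k$. Then (\ref{e:ref}) and (\ref{e:trace}) hold in $H$.

If $m=1$, set $\varphi_x=g_{x,1}$. If $m\geq2$, take phases $\xi_{x,k}$ that are independent, uniform on $\T$, and independent of $\Lambda$, and set
\[
\varphi_x=\xi_{x,1}g_{x,1}+\dots+\xi_{x,m}g_{x,m}.
\]
In this case the phases at the points outside $B$ are included in the definition of tail events. By Lemma \ref{l:tail} a trivial tail remains trivial. The case $m=1$ already gives our results on erasures and random shifts. For $X\subset G$ write
\[
U(X)=\overline{\spn}\{\varphi_x:x\in X\}.
\]
The projections onto the random subspaces used below are measurable, by the Gram--Schmidt process.

Up to unimodular factors, $\pi(y)$ sends $g_{x,k}$ to $g_{yx,k}$ and $\pi(x)e_j$ to $\pi(yx)e_j$. The law of the phases is unchanged by such factors. Hence, for stationary $\Lambda$, the law of the set $\Lambda$ together with the lines $\C\varphi_x$ is preserved when we translate the indices by $y$ and apply $\pi(y)$. We refer to this fact as {\em stationarity}, and we apply the same word to objects constructed equivariantly from these data.

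\begin{Definition}
The {\em measure} of a random closed subspace $W\subset H$ is
\[
\tau(W)=\E\sum_j\norm{P_We_j}^2.
\]
\end{Definition}

If $W$ is stationary, then (\ref{e:trace}) gives $\E\rank W^\perp=\int_G\tau(W^\perp)\,dx$. Since $\tau(W)+\tau(W^\perp)=s$, we obtain
\begin{equation}\label{e:faithful}
\mbox{if $s<\infty$, then $\tau(W)=s$ if and only if $W=H$ almost surely.}
\end{equation}

\subsection{Upper and lower bounds}

The first lemma is a dimension count in the manner of Ramanathan and Steger \cite{RS}.

\begin{Lemma}\label{l:upper}
If $\Lambda$ is stationary with intensity $\rho$, then $\tau(U(\Lambda))\leq\rho$.
\end{Lemma}

\pf Let $K\ni o$ and $F$ be compact. For $x\in F$ we have $U(\Lambda\cap xK)\subset U(\Lambda\cap FK)$. So by (\ref{e:trace}),
\[
\#(\Lambda\cap FK)\geq\rank U(\Lambda\cap FK)\geq\sum_j\int_F\norm{P_{U(\Lambda\cap xK)}\pi(x)e_j}^2\,dx.
\]
Taking expectations gives $\rho|FK|\geq|F|\,\tau(U(\Lambda\cap K))$. Let $|FK|/|F|$ tend to one, and then let $K$ increase to $G$. \qed

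Put $Q_0=\{o\}$ in case (D) and $Q_0=[0,1)^n$ in case (C).

\begin{Lemma}\label{l:transport}
Let $\{\psi_x\}_{x\in\Lambda}$ be a stationary family, up to unimodular factors, that is a Parseval frame for its closed span $W$. Then
\[
\tau(W)=\E\sum_{x\in\Lambda\cap Q_0}\norm{\psi_x}^2.
\]
\end{Lemma}

\pf This is the mass transport principle. Let $y,z$ range over $G$ in case (D) and over $\Z^n$ in case (C), and define
\[
M(y,z)=\E\sum_{x\in\Lambda\cap yQ_0}\ \sum_j\int_{zQ_0}|\ip{\psi_x}{\pi(w)e_j}|^2\,dw.
\]
By stationarity $M(o,z)=M(z^{-1},o)$, so $\sum_zM(o,z)=\sum_yM(y,o)$. By (\ref{e:ref}), the left side is $\E\sum_{x\in\Lambda\cap Q_0}\norm{\psi_x}^2$. By the Parseval property, the right side is $\tau(W)$. \qed

Now give the points $x\in\Lambda$ labels $u_x$ that are uniform on $(0,1)$ and independent of each other and of everything else. Write
\[
\Lambda_t=\{x\in\Lambda:u_x<t\}.
\]
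In case (D) we label all the points of $G$.

\begin{Lemma}\label{l:lower}
Suppose that $\Lambda$ is stationary and that, almost surely, $\varphi_x\notin U(\Lambda_{u_x})$ for every $x\in\Lambda$. Then $\tau(U(\Lambda))=\rho$.
\end{Lemma}

\pf Let $\psi_x$ be the normalized projection of $\varphi_x$ onto $U(\Lambda_{u_x})^\perp$. If $u_y<u_x$, then $\psi_y\in U(\Lambda_{u_x})$, and so $\psi_y\perp\psi_x$. The labels are almost surely distinct. Hence $\{\psi_x\}_{x\in\Lambda}$ is a stationary orthonormal family in $U(\Lambda)$. Lemma \ref{l:transport} gives $\tau(U(\Lambda))\geq\rho$, and Lemma \ref{l:upper} gives the reverse inequality. \qed

\section{The completeness theorem}\label{s:main}

We keep the setting of Section \ref{s:systems}. We first show that an incomplete random span almost surely does not contain a given further vector of the system. We then use this to verify the hypothesis of Lemma \ref{l:lower}.

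\subsection{Incomplete random spans}

\begin{Proposition}\label{p:key}
Let $\Lambda$ be stationary with trivial tail and intensity $\rho$. Suppose that $U(\Lambda)\neq H$ with positive probability. Then:
\begin{enumerate}
\item $U(\Lambda)$ has infinite codimension almost surely.
\item $\Prob(\varphi_o\in U(\Lambda))$ is at most $\rho$ in case (D), and is zero in case (C).
\end{enumerate}
\end{Proposition}

\pf In case (D) put $\Gamma=G$ and $c=1$. In case (C) fix $\eps>0$, let $\Gamma=\eps\Z^n$ with the lexicographic order, and put $c=\eps^n$. For 2.\ it is enough to prove
\begin{equation}\label{e:goal}
\Prob(\varphi_o\in U(\Lambda))\leq c\rho,
\end{equation}
since in case (C) we may then let $\eps\to0$.

Let $V=U(\Lambda)^\perp$. For finite $F\subset\Gamma$ put
\[
r(F)=\rank\spn\{P_Vg_{x,k}:x\in F,\ 1\leq k\leq m\}.
\]
Say that $o$ is {\em free over} a set $X\subset G$ if, for at least one $k$,
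\[
g_{o,k}\notin U(X)+\spn\{g_{y,l}:y\in\Gamma,\ y<o,\ 1\leq l\leq m\}.
\]
No closure is taken on the right. If $o$ is free over $X$, then it is free over every subset of $X$.

\medskip
{\it Step 1. There is $a>0$ such that $\E\,r(F)\geq a\,\#F$ for all $F$.}

There is a $k$ such that $P_Vg_{o,k}\neq0$ with positive probability. Otherwise, by stationarity, $V$ would almost surely be orthogonal to $g_{x,k}$ for all $k$ and all $x$ in a countable dense subset of $G$. The orbits are complete, so $V$ would be zero.

Fix such a $k$ and let $L_x=\C P_Vg_{x,k}$. Partition $G$ into sets $Q$, which are single points in case (D) and half-open cubes of side $\eps$ in case (C). By (\ref{e:trace}) applied to $L_o$, one of these sets satisfies
\[
a:=\E\sum_j\int_Q\norm{P_{L_o}\pi(y)e_j}^2\,dy>0.
\]
The sets $xQ$, $x\in\Gamma$, are disjoint. The space whose rank is $r(F)$ contains $L_x$ for every $x\in F$. So (\ref{e:trace}) gives
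\[
r(F)\geq\sum_{x\in F}\sum_j\int_{xQ}\norm{P_{L_x}\pi(y)e_j}^2\,dy.
\]
The term belonging to each $x$ has expectation $a$. This proves the claim.

Statement 1.\ follows. Since $r(F)\leq m\,\#F$, we have $r(F)\geq a\,\#F/2$ with probability at least $a/2m$. As $F$ is arbitrary, $\rank V=\infty$ with positive probability. Removing finitely many vectors does not change whether the codimension is finite, so this is a tail event.

\medskip
{\it Step 2. With positive probability, $o$ is free over $\Lambda$.}

For a finite set $K\subset\Gamma$ containing $o$, let ${\cal A}_K$ be the event that some $P_Vg_{o,k}$ lies outside
\[
\spn\{P_Vg_{y,l}:y\in K,\ y<o,\ 1\leq l\leq m\}.
\]
As $K$ increases to $\Gamma$, these events decrease to the event that $o$ is free over $\Lambda$.

Compute $r(FK)$ by adding the points of $FK$ in increasing order. Each point raises the rank by at most $m$. Before a point $x\in F$ is added, all the points $xy$ with $y\in K$ and $y<o$ are already present, because the order is left invariant. So $x$ raises the rank only if the translate of ${\cal A}_K$ to $x$ occurs. Therefore
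\[
a\,\#F\leq\E\,r(FK)\leq m\,\Prob({\cal A}_K)\,\#F+m\,\#(FK\setminus F).
\]
Since $\Gamma$ is amenable, $\Prob({\cal A}_K)\geq a/m$ for every $K$. This proves the claim.

\medskip
{\it Step 3. For every $\eta>0$ there is a compact $B\ni o$ such that, with probability at least $1-\eta$,}
\begin{equation}\label{e:free}
\varphi_o\notin U(\Lambda\setminus B)+\spn\{\varphi_y:y\in\Gamma,\ y<o\}.
\end{equation}

Let ${\cal E}_B$ be the event that $o$ is free over $\Lambda\setminus B$. It is determined by the data outside $B$, and it increases with $B$. So the union of the ${\cal E}_B$ along an exhausting sequence of compact sets is a tail event. By Step 2 this union has positive probability, and hence it has probability one. Choose $B\ni o$ with $\Prob({\cal E}_B)\geq1-\eta$.

If $m=1$, then ${\cal E}_B$ is exactly the event (\ref{e:free}). Let $m\geq2$. On ${\cal E}_B$, the vectors $z\in\C^m$ for which
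\[
\sum_kz_kg_{o,k}\in U(\Lambda\setminus B)+\spn\{g_{y,l}:y<o,\ 1\leq l\leq m\}
\]
form a proper linear subspace. Such a subspace meets $\T^m$ in a null set. It is determined by the data outside $B$, which are independent of $(\xi_{o,1},\dots,\xi_{o,m})$. So (\ref{e:free}) holds almost surely on ${\cal E}_B$.

\medskip
{\it Step 4. Proof of (\ref{e:goal}).}

Choose a finite nonempty $F\subset\Gamma$ with $|FB|\leq(c+\eta)\#F$. For each $x\in F$ we have $\Lambda\setminus FB\subset\Lambda\setminus xB$. So by Step 3 and stationarity,
\[
\varphi_x\notin U(\Lambda\setminus FB)+\spn\{\varphi_y:y\in F,\ y<x\}
\]
with probability at least $1-\eta$. The rank of $\{\varphi_x\}_{x\in F}$ modulo $U(\Lambda\setminus FB)$ therefore has expectation at least $(1-\eta)\#F$.

The space $U(\Lambda)$ is obtained from $U(\Lambda\setminus FB)$ by adjoining $\#(\Lambda\cap FB)$ vectors, and each of them lowers this rank by at most one. The rank of $\{\varphi_x\}_{x\in F}$ modulo $U(\Lambda)$ is in turn at most the number of $x\in F$ with $\varphi_x\notin U(\Lambda)$. Taking expectations,
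\[
\#F\cdot\Prob(\varphi_o\notin U(\Lambda))\geq(1-\eta)\#F-\rho|FB|\geq\bigl(1-\eta-\rho(c+\eta)\bigr)\#F.
\]
Letting $\eta\to0$ gives (\ref{e:goal}). \qed

\subsection{The threshold}

\begin{Theorem}\label{t:main}
In the setting of Section \ref{s:systems}, let $\Lambda$ be admissible with intensity $\rho$. Then
\[
\tau(U(\Lambda))=\min(\rho,s).
\]
Moreover:
\begin{enumerate}
\item If $\rho\geq s$, then $\{\varphi_x\}_{x\in\Lambda}$ is almost surely complete in $H$.
\item If $\rho<s$, then its closed span almost surely has infinite codimension.
\item If $\rho<s$, and either $G=\R^n$ or $\Lambda$ is a Bernoulli set with $\rho<1$, then $\{\varphi_x\}_{x\in\Lambda}$ is almost surely minimal.
\end{enumerate}
\end{Theorem}

\pf Suppose first that $U(\Lambda)\neq H$ with positive probability. We claim that the hypothesis of Lemma \ref{l:lower} holds.

{\it Case (D).} Fix $0<t<1$. The set $\Lambda_t$ is stationary with intensity $t\rho$, and its tail is trivial by Lemma \ref{l:tail}. Its span is contained in $U(\Lambda)$. So Proposition \ref{p:key} applies to it and gives
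\[
\Prob(\varphi_o\in U(\Lambda_t))\leq t\rho=\Prob(o\in\Lambda_t).
\]
But $o\in\Lambda_t$ implies $\varphi_o\in U(\Lambda_t)$. Hence the event that $o\notin\Lambda_t$ and $\varphi_o\in U(\Lambda_t)$ is null. The label $u_o$ is independent of all the other data, so
\[
(1-t)\,\Prob\bigl(o\in\Lambda,\ \varphi_o\in U(\Lambda_t\setminus\{o\})\bigr)=0.
\]
This holds for every $t<1$. By the same independence and Fubini's theorem we may substitute $t=u_o$. Thus, almost surely, $o\in\Lambda$ implies $\varphi_o\notin U(\Lambda_{u_o})$. Stationarity gives the claim.

{\it Case (C).} For a locally finite set $X$ put $Z(X)=\{x\in\R^n:\varphi_x\in U(X)\}$. By Proposition \ref{p:key}, stationarity and Fubini's theorem, $Z(\Lambda)$ is almost surely Lebesgue null. Hence so is $Z(X)$ for every $X\subset\Lambda$.

Fix a cube $B$, a configuration $X$ outside $B$, and $l\geq1$. Consider the points $(x_1,\dots,x_l)\in B^l$ for which the set $Z(X\cup\{x_2,\dots,x_l\})$ is null and contains $x_1$. By Fubini's theorem these points form a null subset of $B^l$. Since $\Lambda$ is diffuse, almost surely no $x\in\Lambda\cap B$ lies in $Z(\Lambda\setminus\{x\})$. Letting $B$ increase, we find that $\{\varphi_x\}_{x\in\Lambda}$ is almost surely minimal. This implies the claim.

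\medskip
By Lemma \ref{l:lower}, we have now shown that if $U(\Lambda)\neq H$ with positive probability, then $\tau(U(\Lambda))=\rho$. In that case $\rho<s$, by (\ref{e:faithful}) if $s$ is finite and trivially otherwise. So if $\rho\geq s$, the system is almost surely complete and $\tau(U(\Lambda))=s$. This proves 1.

If $\rho<s$, then Lemma \ref{l:upper} shows that $U(\Lambda)\neq H$ with positive probability. Hence $\tau(U(\Lambda))=\rho$, and 2.\ follows from Proposition \ref{p:key}.

For $G=\R^n$, statement 3.\ was proved above. For a Bernoulli set, Proposition \ref{p:key} and independence give
\[
0=\Prob\bigl(o\notin\Lambda,\ \varphi_o\in U(\Lambda)\bigr)=(1-\rho)\,\Prob\bigl(\varphi_o\in U(\Lambda\setminus\{o\})\bigr),
\]
and 3.\ follows by stationarity. \qed

\subsection{The frame measure function of a random system}

For a frame, the numbers $\ip{f_i}{\tilde f_i}$ are the diagonal entries of the projection onto the orthogonal complement of the kernel of the synthesis operator. This description makes sense for every Bessel sequence, so the frame measure function extends to such sequences.

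\begin{Corollary}\label{c:gram}
Let $G=\Z^n$, let the orbits $\{g_{x,k}\}_x$ be frames for the $H_k$, and let $\Lambda$ be admissible with intensity $\rho$. Let $T:l^2(\Lambda)\to H$ be given by $T\delta_x=\varphi_x$, and let $P$ be the projection onto $(\ker T)^\perp$. Then almost surely
\[
\lim_{N\to\infty}\frac1{\#(\Lambda\cap I_N)}\sum_{x\in\Lambda\cap I_N}\ip{P\delta_x}{\delta_x}=\min(1,s/\rho).
\]
If $\rho\leq s$, then $T$ is almost surely injective.
\end{Corollary}

\pf Extend $P$ by zero to $l^2(G)$, and let $T=J|T|$ be the polar decomposition. The vectors $\psi_x=J\delta_x$ form a stationary Parseval frame for $U(\Lambda)$, and $\norm{\psi_x}^2=\ip{P\delta_x}{\delta_x}$. By Lemma \ref{l:transport} and Theorem \ref{t:main},
\[
\E\ip{P\delta_o}{\delta_o}=\min(\rho,s).
\]
The averages of $\ip{P\delta_x}{\delta_x}$ over $I_N$ converge by the ergodic theorem. Removing finitely many vectors changes $P$ by an operator of finite rank, so the limit is measurable with respect to the tail and is constant. Also $\Lambda$ has density $\rho$. This proves the formula.

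If $\rho\leq s$, then $\E\ip{P\delta_o}{\delta_o}=\Prob(o\in\Lambda)$. This forces $P\delta_x=\delta_x$ for all $x\in\Lambda$. \qed

For $\Lambda=G$, the corollary says that the superset with random phases has measure $\min(1,s_1+\dots+s_m)$. This is the additivity formula of \cite[Section 7]{BL} without the assumption that the superset is a frame.

\section{Stable results}\label{s:stable}

A Bernoulli set with $\rho<1$ has arbitrarily large holes, so it does not index a frame. In the same way, random phases cannot be expected to give frame bounds. In this section $G=\Z^n$, written additively. We show that frame bounds are obtained if the phases are chosen, or if the random set is slightly changed.

We shall use the following model for a Parseval orbit $\{\pi(x)g\}$ with multiplier $\sigma$. The analysis operator identifies $H$ with the range of a projection $P$ on $l^2(\Z^n)$, and it identifies $\pi(x)g$ with $P\delta_x$. The projection $P$ commutes with the operators
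\[
L(x)\delta_y=\sigma(x,y)\delta_{x+y},
\]
and its diagonal entries equal $s$.

\subsection{Superframes}\label{s:super}

We begin in finite dimensions. Marcus, Spielman and Srivastava bound the largest root of their expected polynomial. We need the smallest root, and symmetry lets us bound it.

\begin{Lemma}\label{l:finite}
Let $v_1,\dots,v_N$ be independent random vectors in $\C^D$, each taking finitely many values. Suppose that the matrices $C_i=\E\,v_iv_i^*$ have sum $I$, and that $p(z)=\det(\sum_iz_iC_i)$ is invariant under a transitive group of permutations of the variables. If $s=D/N\in(0,1)$, then with positive probability
\[
\sum_iv_iv_i^*\geq(1-\sqrt s)^2I.
\]
\end{Lemma}

\pf Let $q(t)$ be the value of $\prod_i(1-\partial_i)p$ at $(t,\dots,t)$. By Theorem \ref{t:mss}, $q$ has real roots, and it is enough to bound its smallest root $\lambda$.

Fix $t<\lambda$. Let $h(z)$ be the value of $\prod_{i\geq2}(1-\partial_i)p$ at $(z,t,\dots,t)$, and put $c_l=h^{(l)}(t)$. The polynomial $h$ has only real roots, so Laguerre's inequality gives
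\begin{equation}\label{e:laguerre}
c_1^2\geq c_0c_2.
\end{equation}
By symmetry, we get the same numbers $c_l$ if we single out any other variable. Therefore
\[
q(t)=c_0-c_1,\qquad q'(t)=N(c_1-c_2).
\]
The polynomial $p$ is homogeneous, so $Dp=\sum_iz_i\partial_ip$. Apply $\prod_i(1-\partial_i)$ to this identity and use $(1-\partial_z)(zh')=z(h'-h'')-h'$. We obtain
\[
Dq(t)=N\bigl(t(c_1-c_2)-c_1\bigr).
\]
Put $u=q'(t)/(Nq(t))$. The last three identities say that
\[
c_1/q(t)=tu-s,\qquad c_0/q(t)=tu-s+1,\qquad c_2/q(t)=tu-s-u.
\]
So (\ref{e:laguerre}) becomes
\begin{equation}\label{e:quad}
tu^2+(1-s-t)u+s\geq0.
\end{equation}
As $t$ runs from $-\infty$ to $\lambda$, the continuous function $u$ runs from $0$ to $-\infty$. So for some $t<\lambda$ we have $u=-\sqrt s/(1-\sqrt s)$. At this value of $u$, the left side of (\ref{e:quad}) equals
\[
\sqrt s\,\Bigl(\frac t{(1-\sqrt s)^2}-1\Bigr).
\]
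Hence $\lambda>t\geq(1-\sqrt s)^2$. \qed

To use the lemma we need finite models that keep the symmetry exactly. Identify $\Z_N^n=(\Z/N\Z)^n$ with a cube of side $N$ in $\Z^n$, centred as nearly as possible at the origin. Then $l^2(\Z_N^n)$ is a subspace of $l^2(\Z^n)$.

\begin{Lemma}\label{l:model}
Let $\sigma(x,y)=e^{2\pi i\ip{\Theta x}{y}}$ for a real matrix $\Theta$, and let $P$ be a projection that commutes with every $L(x)$. Then there are projections $P_N$ on $l^2(\Z_N^n)$ such that:
\begin{enumerate}
\item $P_N$ commutes with the operators $L_N(x)\delta_y=\sigma_N(x,y)\delta_{x+y}$, where $\sigma_N$ is a bicharacter of $\Z_N^n$;
\item $P_N\delta_x\to P\delta_x$ in $l^2(\Z^n)$ for every $x$.
\end{enumerate}
\end{Lemma}

\pf Choose matrices $\Theta_N\to\Theta$ with entries in $N^{-1}\Z$, and let $\sigma_N$ be the corresponding bicharacters. The operators $R(y)\delta_x=\sigma(x,y)\delta_{x+y}$ commute with every $L(x)$. Likewise the operators $R_N(y)$, defined using $\sigma_N$, commute with every $L_N(x)$. If $b=P\delta_0$, then $P\delta_x=L(x)b=\sum_yb(y)R(y)\delta_x$.

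Let $w(y)=\prod_i\max(0,1-|y_i|/M)$, put $a=wb$, and let $\Phi=\sum_ya(y)R(y)$. The matrix of $\Phi$ is the entrywise product of $P$ with the positive semidefinite matrix $(w(x-x'))$, whose diagonal entries are one. Schur's product theorem, applied to $P$ and to $I-P$, gives $0\leq\Phi\leq I$. Let $\nu$ be the spectral measure of $\Phi$ at $\delta_0$, and let $\Delta(t)$ be the distance from $t$ to $\{0,1\}$. Since $b(0)=\norm b^2$,
\[
\int\Delta^2\,d\nu\leq\int t(1-t)\,d\nu(t)=\norm b^2-\norm a^2.
\]
Given $\eta>0$, choose $M$ so large that this quantity is below $\eta^2$ and $\norm{a-b}<\eta$.

Let $\Phi_N$ be the Hermitian part of $\sum_ya(y)R_N(y)$, with spectral measure $\nu_N$ at $\delta_0$. These operators are uniformly bounded. For each $l$ we have $\Phi_N^l\delta_0\to\Phi^l\delta_0$, since only finitely many values of $\sigma_N$ are involved. Thus $\nu_N\to\nu$ weakly.

Let $P_N$ be the spectral projection of $\Phi_N$ for $[1/2,\infty)$. It satisfies 1., and $\norm{P_N\delta_0-\Phi_N\delta_0}^2=\int\Delta^2d\nu_N$. So $\limsup_N\norm{P_N\delta_0-b}\leq2\eta$. If $M$ tends to infinity slowly enough with $N$, then $P_N\delta_0\to b$. Finally, $P_N\delta_x=L_N(x)P_N\delta_0\to L(x)b$. \qed

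\begin{Theorem}\label{t:super}
For $1\leq k\leq m$, let $\{\pi_k(x)g_k\}_{x\in\Z^n}$ be a frame for $H_k$ with lower bound $A$ and measure $s_k$. If $s=s_1+\dots+s_m<1$, then there are constants $\xi_{x,k}\in\T$ such that
\[
\{\xi_{x,1}\pi_1(x)g_1\oplus\dots\oplus\xi_{x,m}\pi_m(x)g_m\}_{x\in\Z^n}
\]
is a frame for $H_1\oplus\dots\oplus H_m$ with lower bound $(1-\sqrt s)^2A$. If the multipliers of the $\pi_k$ are bicharacters, the constants can be taken in $\{-1,1\}$.
\end{Theorem}

\pf The upper frame bound follows from the Cauchy--Schwarz inequality.

Let $b_1,\dots,b_n$ be the standard basis of $\Z^n$. Replacing $\pi_k(x)$ by its unimodular multiple $\pi_k(b_1)^{x_1}\cdots\pi_k(b_n)^{x_n}$ makes the multiplier a bicharacter, so we may assume that it is one. After applying the operators $S_k^{-1/2}$, we may also assume that the frames are Parseval and that $A=1$. Thus the $k$th frame is $\{P_k\delta_x\}$ in $\Ran P_k$. Let $P_{N,k}$ be the projections given by Lemma \ref{l:model}.

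In the finite dimensional space $\bigoplus_k\Ran P_{N,k}$ consider the vectors
\[
v_x=\bigoplus_k\xi_{x,k}P_{N,k}\delta_x\qquad(x\in\Z_N^n),
\]
with independent uniform signs $\xi_{x,k}$. Their covariances $C_x=\bigoplus_k(P_{N,k}\delta_x)(P_{N,k}\delta_x)^*$ have sum $I$. Conjugation by $\bigoplus_kL_{N,k}(y)$ carries $C_x$ to $C_{x+y}$ for all $x$, which gives the symmetry required in Lemma \ref{l:finite}. The ratio of the dimension to $N^n$ is
\[
s^{(N)}=\sum_k\ip{P_{N,k}\delta_0}{\delta_0},
\]
and this tends to $s$. So for large $N$ there are signs $\xi^{(N)}_{x,k}$ such that, for all $f_1,\dots,f_m$,
\[
\sum_x\Bigl|\sum_k\xi^{(N)}_{x,k}(P_{N,k}f_k)(x)\Bigr|^2\geq\bigl(1-\sqrt{s^{(N)}}\bigr)^2\sum_k\norm{P_{N,k}f_k}^2.
\]
Pass to a subsequence along which every sign $\xi^{(N)}_{x,k}$ converges. For finitely supported $f_k$ we have $P_{N,k}f_k\to P_kf_k$ in $l^2(\Z^n)$. So the inequality passes to the limit, with $P_k$ and $s$ in place of $P_{N,k}$ and $s^{(N)}$. By continuity it then holds for all $f_k\in l^2(\Z^n)$. This is the required lower frame bound. \qed

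\subsection{Frames close to a random set}

\begin{Theorem}\label{t:sandwich}
Let $\{\pi(x)g\}_{x\in\Z^n}$ be a frame for $H$ of measure $s$. Let $\Lambda$ be admissible with intensity $\rho$, and let $\eps>0$. Then almost surely:
\begin{enumerate}
\item If $\rho\leq s$, then $\Lambda$ contains a set of density at least $\rho-\eps$ that indexes a Riesz sequence.
\item If $\rho\geq s$, then $\Lambda$ is contained in a set of density at most $\rho+\eps$ that indexes a frame for $H$.
\end{enumerate}
\end{Theorem}

We may assume that the frame is Parseval.

\medskip
\noindent{\it Proof of 1.} By Corollary \ref{c:gram}, the Gram operator $T^*T$ is injective on $l^2(\Lambda)$. Let $\Pi$ be its spectral projection for $[\kappa,\infty)$, extended by zero to $l^2(\Z^n)$. Then $T^*T\geq\kappa\Pi$, and $\beta=\E\ip{\Pi\delta_0}{\delta_0}$ increases to $\rho$ as $\kappa\downarrow0$. Choose $\kappa>0$ and $\theta\in(0,1)$ with $\beta>0$ and $2\theta^2\beta-\rho\geq\rho-\eps$.

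Since $\Lambda$ is ergodic, we can fix a realization whose translates by $I_N$ equidistribute with respect to the law of $\Lambda$, and for which the averages of $\ip{\Pi\delta_x}{\delta_x}$ over $I_N$ tend to $\beta$. Compress $\Pi$ to $\Lambda\cap I_N$. This gives a matrix of size $n_N$ and trace $t_N$, with $n_N/\#I_N\to\rho$ and $t_N/\#I_N\to\beta$. Regard it as a real matrix of size $2n_N$ and trace $2t_N$.

Theorem \ref{t:ss} selects at least $2\theta^2t_N-1$ real coordinates on which this matrix is at least $(1-\theta)^2t_N/n_N$. Let $Y_N$ be the set of points for which both real coordinates are selected. Then $\#Y_N\geq2\theta^2t_N-1-n_N$. For large $N$, the set $Y_N$ has lower Riesz bound $c=\kappa(1-\theta)^2\beta/2$.

Translate the pair $(\Lambda,Y_N)$ by a uniformly chosen point of $I_N$, and take a weak limit point of the resulting laws. The limit is a stationary law on pairs $(\Lambda',Y)$ of subsets of $\Z^n$. Its first marginal is the law of $\Lambda$, and $\Prob(0\in Y)\geq\rho-\eps$. Almost surely $Y\subset\Lambda'$ and $Y$ has lower Riesz bound $c$, because these conditions are closed and translation invariant.

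Almost every ergodic component has the same first marginal and satisfies the same closed conditions. Choose one with $\Prob(0\in Y)\geq\rho-\eps$ and apply the ergodic theorem to it.

\medskip
\noindent{\it Proof of 2.} If $\rho=1$ there is nothing to prove, so let $s\leq\rho<1$. Write the frame as $\{P\delta_x\}$. The vectors $(I-P)\delta_x$ form a Parseval orbit of measure $1-s$. The complement of $\Lambda$ is admissible with intensity $1-\rho\leq1-s$.

By 1., this complement contains a set $Y$ of density at least $1-\rho-\eps$ on which the vectors $(I-P)\delta_x$ have a lower Riesz bound $c>0$. This says that $\norm{P1_Y}^2\leq1-c$. Taking adjoints, we get $\sum_{x\notin Y}|f(x)|^2\geq c\norm f^2$ for $f\in\Ran P$. So the complement of $Y$ is the required set. \qed

\section{Application to Gabor Systems and Superframes}\label{s:gabor}

For $z=(t,\omega)\in\R^{2d}$ let $\varpi(z)f(y)=e^{2\pi i\ip{\omega}{y}}f(y-t)$. For $X\subset\R^{2d}$ write $\G(g,X)=\{\varpi(z)g\}_{z\in X}$. The map $\varpi$ is a projective representation of $\R^{2d}$ on $L^2(\R^d)$, and its multiplier is a bicharacter. The orthogonality relation \cite{Gr}
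\begin{equation}\label{e:moyal}
\int_{\R^{2d}}|\ip f{\varpi(z)g}|^2\,dz=\norm f^2\norm g^2
\end{equation}
shows that $\varpi$ has measure one and that every nonzero vector has a complete orbit.

\subsection{Random time-frequency shifts}

Theorem \ref{t:main} in case (C) now gives the following.

\begin{Theorem}\label{t:gaborpoisson}
Let $g\in L^2(\R^d)$ be nonzero. Let $\Lambda\subset\R^{2d}$ be admissible with intensity $\rho$, for example a Poisson process.
\begin{enumerate}
\item If $\rho\geq1$, then $\G(g,\Lambda)$ is almost surely complete in $L^2(\R^d)$.
\item If $\rho<1$, then $\G(g,\Lambda)$ is almost surely minimal, and its closed span has infinite codimension.
\end{enumerate}
\end{Theorem}

For instance, the Ginibre process of intensity one is known to be complete for the Gaussian window \cite{Ghosh}. By the theorem it is almost surely complete for any given nonzero window.

\subsection{Erasures and supersets on lattices}

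Let $M$ be an invertible $2d\times2d$ matrix. The representation $x\mapsto\varpi(Mx)$ of $\Z^{2d}$ has measure $|\det M|$. To see this, put $Q=M[0,1)^{2d}$. Take a unit vector $\gamma$ and an orthonormal basis $\{h_j\}$ of $L^2(Q)$, and set
\[
e_j=\int_Qh_j(z)\varpi(z)\gamma\,dz.
\]
Then $\sum_j|\ip f{\varpi(Mx)e_j}|^2=\int_{Mx+Q}|\ip f{\varpi(z)\gamma}|^2dz$. Summing over $x$ and using (\ref{e:moyal}) gives (\ref{e:ref}). Summing instead over an orthonormal basis of vectors $f$, with $x=0$, gives $\sum_j\norm{e_j}^2=|Q|$.

Theorems \ref{t:main} and \ref{t:super} therefore yield the next two results.

\begin{Theorem}\label{t:gaborerase}
Suppose that $\G(g,M\Z^{2d})$ is a frame, or merely complete, in $L^2(\R^d)$. Let $\Lambda\subset\Z^{2d}$ be admissible with intensity $\rho$. Then $\G(g,M\Lambda)$ is almost surely complete if $\rho\geq|\det M|$, and almost surely incomplete otherwise. In the second case, if $\Lambda$ is a Bernoulli set, the system is almost surely minimal.
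\end{Theorem}

\begin{Theorem}\label{t:gaborsuper}
Suppose that the systems $\G(g_k,M_k\Z^{2d})$, $1\leq k\leq m$, are complete in $L^2(\R^d)$. Put $s=\sum_k|\det M_k|$, and consider the superset
\[
\{\xi_{x,1}\varpi(M_1x)g_1\oplus\dots\oplus\xi_{x,m}\varpi(M_mx)g_m\}_{x\in\Z^{2d}}
\]
in $L^2(\R^d)\oplus\dots\oplus L^2(\R^d)$.
\begin{enumerate}
\item With independent uniform phases, the superset is almost surely complete if $s\leq1$, and almost surely incomplete if $s>1$.
\item If each system is a frame with lower bound $A$, and $s<1$, then for some choice of signs the superset is a frame with lower bound $(1-\sqrt s)^2A$.
\end{enumerate}
\end{Theorem}

By \cite[Section 9]{BL}, no choice of phases gives a superframe when $s>1$. So the necessary condition found there is also sufficient, except possibly at $s=1$.

\subsection{The hypotheses}

The following examples show that the assumptions of Theorem \ref{t:main} cannot simply be omitted.

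\begin{Example}{\rm
{\it Ergodicity cannot replace triviality of the tail.} Let $g$ be the indicator of $[0,1]$. It generates a frame on $\Z\times\frac12\Z$, of measure $1/2$. Keep the elements whose time shift is even, or those whose time shift is odd, each with probability $1/2$. This random set is stationary and ergodic with $\rho=1/2$, but it is never complete.}
\end{Example}

\begin{Example}{\rm
{\it The diffuseness assumption is needed.} By \cite{FPVV}, there are a nonzero $g\in L^2(\R)$ and a finite set $K\subset\R^2$ such that $\G(g,K)$ is linearly dependent. Let $X$ be a Poisson process of intensity $1/\#K$. Then $\Lambda=X+K$ is stationary with trivial tail and intensity one. One point of $K$ can be dropped without changing $U(\Lambda)$. So $\tau(U(\Lambda))<1$ by Lemma \ref{l:upper}, and the system is not almost surely complete.}
\end{Example}

\begin{Example}{\rm
{\it The group must be torsion-free.} Let a countably infinite group $G$ contain a finite subgroup $K\neq\{o\}$. Let $H\subset l^2(G)$ consist of the functions that are constant on left cosets of $K$. The left translates of $1_K/\#K$ form a Parseval frame for $H$ of measure $1/\#K$. A Bernoulli set with $\rho<1$ almost surely misses some coset, and is then incomplete. Torsion-free nilpotent groups are amenable and orderable. So among countably infinite nilpotent groups, the theorem holds precisely for the torsion-free ones.}
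\end{Example}

Finally, the exceptional null set must be allowed to depend on the orbit. For the exponentials on a measurable set $\Omega\subset[0,1]$, Theorem \ref{t:main} applies with $s=|\Omega|$. But a random set of integers is almost surely not complete on all sets of smaller measure at once \cite[Theorem 2.5]{OU}.

\section{Redundancy}\label{s:red}

Let a frame be an orbit of $\Z^n$, and let $R=1/s$ be its redundancy in the sense of \cite{BL}. The results above give $R$ the meanings that $M/N$ has for $M$ vectors in general position in $\C^N$.

\begin{itemize}
\item The largest fraction of the coefficients that can be lost at random, with every signal still determined, is exactly $1-1/R$. This depends on the frame only through $R$.
\item The frame uses the fraction $1/R$ of the coefficient space. After a change of phases, it can share that space stably with other such frames whenever the fractions have sum less than one.
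\item Subframes of redundancy close to one are not rare. By Theorem \ref{t:sandwich}, almost every Bernoulli set of density $1/R$ lies between a Riesz sequence and a frame whose densities are as close to $1/R$ as we wish. For Gabor frames, the latter frame has redundancy as close to one as we wish. The existence of frames and Riesz sequences near the critical density is the subject of \cite{BV,BV2}; what is added here is that they occur next to a typical set.
\end{itemize}

Two questions remain open. Our proof of Theorem \ref{t:main} gives no rate, so it does not say how the frame bounds in Theorem \ref{t:sandwich} depend on $\eps$. We also do not know which frames of total measure exactly one can be made into a superframe by a change of phases.

\appendix

\section{Tail events}

A stationary set with trivial tail is mixing, and hence ergodic. We have also used the following standard fact.

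\begin{Lemma}\label{l:tail}
Let $G$ be countable. If two independent families of random variables indexed by $G$ have trivial tails, then so does the joint family. In particular, adjoining independent marks to a random set with trivial tail leaves the tail trivial.
\end{Lemma}

\pf Let ${\cal F}_B$ and ${\cal F}'_B$ be generated by the variables of the two families outside $B$. Let $X$ and $X'$ be events of the first and second family. By independence,
\[
\Prob(X\cap X'\mid{\cal F}_B\vee{\cal F}'_B)=\Prob(X\mid{\cal F}_B)\,\Prob(X'\mid{\cal F}'_B).
\]
As $B$ increases to $G$, the right side tends to $\Prob(X)\Prob(X')$ in $L^1$, by the backward martingale theorem. The indicators of the events $X\cap X'$ span a dense subspace of $L^1$. So every conditional expectation with respect to the joint tail is constant. \qed

\section{Two matrix theorems}

\begin{Theorem}[\cite{MSS,MSS3}]\label{t:mss}
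Let $v_1,\dots,v_N$ be independent random vectors in $\C^D$, each taking finitely many values, and suppose that the matrices $C_i=\E\,v_iv_i^*$ have sum $I$. Put $p(z)=\det(\sum_iz_iC_i)$.
\begin{enumerate}
\item The polynomial $q(t)=\E\det(tI-\sum_iv_iv_i^*)$ is the value of $\prod_i(1-\partial_i)p$ at $(t,\dots,t)$, and it has only real roots.
\item Apply any of the operators $1-\partial_i$ to $p$, and substitute real numbers for all variables but one. The result is zero or has only real roots.
\item With positive probability, the smallest eigenvalue of $\sum_iv_iv_i^*$ is at least the smallest root of $q$.
\end{enumerate}
\end{Theorem}

Statement 3.\ is the interlacing family property \cite[Theorem 4.5]{MSS}. It is used in \cite{MSS} for the largest root, and it applies to each root \cite{MSS3}.

\begin{Theorem}[\cite{SS}]\label{t:ss}
Let $C$ be a real symmetric $N\times N$ matrix with $0\leq C\leq I$ and trace $t>0$, and let $0<\theta<1$. Then $C$ has a principal submatrix of size at least $\lfloor\theta^2t\rfloor$ whose eigenvalues are all at least $(1-\theta)^2t/N$.
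\end{Theorem}

This is the restricted invertibility theorem of \cite{SS}, applied to $C^{1/2}$ and the standard basis.

\end{document}
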